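# Chi-square inference without asymptotic normality: nuisance functionals and log-concave survey designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence regions from complex surveys are usually computed as if the sample had been drawn with replacement, and are calibrated by chi-square tables. The usual justification needs a central limit theorem, which must be proved design by design or assumed. We show that none is needed when the generating polynomial of the design is log-concave. This class contains all strongly Rayleigh designs, maximum entropy designs with nested quotas, and a new family of balanced designs. It is closed under stratification and subsampling. Horvitz–Thompson estimators need not be asymptotically normal in this class, and we identify all their limit laws. We then prove a Wilks inequality: two-step generalized empirical likelihood statistics with nuisance functionals are asymptotically stochastically dominated by chi-square, at every level and every sampling fraction. Wilks' theorem holds exactly if and only if the mean design effect tends to one. Log-concavity is also necessary: every other fixed-size design undercovers after a change of size measure and stratified replication.

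## 1. Introduction

Income shares, Lorenz curves and many other finite population parameters solve estimating equations that contain an unknown function. Users of survey files want to test hypotheses about them using the survey weights alone. Common practice treats the sample as drawn with replacement and expects the result to be conservative. Krewski and Rao (1981) justified this when the first stage really is drawn with replacement. Gabler (1984) and Qualité (2008) gave conditions under which the with-replacement *variance* is an upper bound. A variance bound alone does not give a coverage probability.

Zhao et al. (2020) developed two-step empirical likelihood for survey data with nuisance functionals. Zhao and Wu (2023) made the estimating functions Neyman orthogonal and obtained chi-square limits for generalized empirical likelihood (GEL) ratios. They assume that Horvitz–Thompson estimators are asymptotically normal. Their chi-square results concern single-stage sampling with replacement or with negligible sampling fractions, and they support the stratified and clustered cases by simulation.

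The normality assumption is hard to remove. It is proved for conditional Poisson sampling and designs close to it (Hájek, 1964; Berger, 1998), and is commonly assumed otherwise (Boistard et al., 2017). The widest structural class for which we know a central limit theorem is that of strongly Rayleigh designs (Brändén and Jonasson, 2012; Sinai et al., 2026). Chen (2026) showed that first and second order inclusion probabilities cannot determine normality, and asked for generic conditions on a design that do. Normality can also fail under simple restrictions, such as a minimum sample size in one domain.

This article characterizes the designs for which with-replacement inference is valid under all size measures and stratified replications. They are the designs with a log-concave generating polynomial. We determine the possible limit laws under these designs (Theorem 3.1), prove a Wilks inequality for two-step GEL together with the exact condition for equality (Theorem 3.2), and prove the converse (Theorem 3.3). We impose no condition on joint inclusion probabilities or sampling fractions. The first step may be a learner of growing complexity fitted on the whole sample.

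The proofs rest on the theory of log-concave, or Lorentzian, polynomials (Anari et al., 2019; Brändén and Huh, 2020). They also use the Gaussian correlation inequality for centred sets of Nakamura and Tsuji (2025), which extends results of Royen (2014) and Szarek and Werner (1999). The link between the two is a smoothing kernel that preserves log-concavity exactly. It combines a polynomial of the type studied by Lee et al. (2025) with the differential operator argument of Ross et al. (2023).

Section 2 sets up the problem and Section 3 states the main results. Section 4 gives examples, Section 5 treats particular designs and variance estimation, and Section 6 concludes. Regularity conditions and proofs are in Appendices A and B.

## 2. Proposed Framework

### 2.1. Preliminaries

The population $\{1,\dots,N\}$ carries fixed values $Z_1,\dots,Z_N$. The sample $\mathcal S$ has indicators $I_i$, inclusion probabilities $\pi_i>0$ and expected size $n=\sum_i\pi_i$. All probabilities refer to the design, and limits are taken along a sequence of populations and designs. We write $a^{\otimes2}=aa^\top$.

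Let $\psi(Z,\theta,\varphi)\in\mathbb R^r$ be an orthogonal estimating function, such as the augmented function of Zhao and Wu (2023). The target $\theta_N\in\Theta\subset\mathbb R^p$, with $p\le r$, and the nuisance functional $\varphi_N$ solve $U_N(\theta,\varphi)=N^{-1}\sum_i\psi(Z_i,\theta,\varphi)=0$. Put
$$u_i(\theta,\varphi)=\frac{n}{N\pi_i}\psi(Z_i,\theta,\varphi),\qquad u^0=u(\theta_N,\varphi_N).$$
For a function $h$ on the population, put
$$P_Nh=\frac1n\sum_{i=1}^N\pi_ih_i,\qquad \hat Ph=\frac1n\sum_{i\in\mathcal S}h_i,\qquad \mathbb Gh=\sqrt n(\hat Ph-P_Nh).$$
Then $U_N=P_Nu$. Let $W_N=P_N(u^0)^{\otimes2}$ and $\Omega_N={\rm Var}(\mathbb Gu^0)$.

Let $\rho:\mathbb R\to[-\infty,\infty)$ be concave and twice continuously differentiable near $0$, with $\rho'(0)=\rho''(0)=-1$ (Newey and Smith, 2004). Given a first-step estimator $\hat\varphi$, define
$$\ell(\theta)=2\sup_{\eta\in\mathbb R^r}\sum_{i\in\mathcal S}\big\{\rho\big(\eta^\top u_i(\theta,\hat\varphi)\big)-\rho(0)\big\}.$$
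The GEL estimator $\hat\theta$ minimizes $\ell$ up to $o_p(1)$. We let $T_N$ be any of the following statistics, with $k$ degrees of freedom:

- (i) $\ell(\theta_N)-\ell(\hat\theta)$, with $k=p$;
- (ii) $\inf_{R(\theta)=0}\ell(\theta)-\ell(\hat\theta)$, where $R(\theta_N)=0$ and $R$ is a continuously differentiable map into $\mathbb R^k$ whose Jacobian $\Phi$ at $\lim\theta_N$ has rank $k$;
- (iii) $\ell(\hat\theta)$, with $k=r-p>0$.

### 2.2. Log-concave designs

The generating polynomial of a design is $f(z)=E\prod_{i\in\mathcal S}z_i$. A fixed-size design is *log-concave* if $\log f$ is concave on $(0,\infty)^N$. A random-size design is called log-concave if it arises from such a design on a larger population by discarding the extra units.

The definition has a direct meaning in sampling terms. The *reweighted* design $f_z$ multiplies ${\rm Pr}(\mathcal S=s)$ by $\prod_{i\in s}z_i$ and renormalizes, which amounts to changing the size measure. If $\pi(z)$ denotes its inclusion probabilities, then
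$${\rm diag}(z)\,\nabla^2\log f(z)\,{\rm diag}(z)={\rm Var}_z(I_1,\dots,I_N)-{\rm diag}\,\pi(z).\tag{2.1}$$
For a fixed-size design, the variance of $\sum_ic_iI_i$ is unchanged when a constant is added to $c$. So log-concavity says that every reweighting has variance no larger than with-replacement sampling with the same expected counts.

Identity (2.1) and the tangent bound $\log f(z)\le\sum_i\pi_i(z_i-1)$ give two known inequalities (see Anari et al., 2022):
$${\rm Var}\Big(\sum_ic_iI_i\Big)\le\sum_i\pi_ic_i^2,\qquad E\exp\Big\{\sum_ic_i(I_i-\pi_i)\Big\}\le\exp\Big\{\sum_i\pi_i(e^{c_i}-1-c_i)\Big\}.\tag{2.2}$$

## 3. Main Results

### 3.1. Limit laws

Let $\gamma_d$ be the standard normal law on $\mathbb R^d$. Let $\mathcal C_d$ be the weak closure of the set of probability measures $h\,d\gamma_d$ that have mean zero and $h$ log-concave.

**Theorem 3.1.** *Let the design be log-concave, and let $a_i\in\mathbb R^d$ satisfy $\sum_i\pi_ia_i^{\otimes2}=I_d$. Put*
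$$X=\sum_i(I_i-\pi_i)a_i,\qquad \Lambda=\sum_i\pi_i\|a_i\|^2\min(1,\|a_i\|).$$

*(a) There is a function $\omega_d$, depending only on $d$, with $\omega_d(x)\to0$ as $x\to0$, such that for every origin-symmetric convex set $K$,*
$${\rm Pr}(X\in K)\ge\gamma_d(K)-\omega_d(\Lambda).$$

*(b) If $\Lambda\to0$, every subsequence has a further subsequence along which $X$ converges to a member of $\mathcal C_d$, in law and with its second moments.*

*(c) Every member of $\mathcal C_d$ is the limit law of $X$ for some sequence of fixed-size log-concave designs with $\Lambda\to0$.*

**Remark 3.1.** The condition $\Lambda\to0$ is Lindeberg's condition for independent draws. The use of the with-replacement variance in (a) is essential. By (c), the law proportional to $e^{-c|x|}d\gamma_1$ is a limit law, and for large $c$ it is close to a Laplace law after rescaling. The 95% normal interval based on the *exact* design variance then has limiting coverage close to $1-e^{-1.96\sqrt2}\approx93.7\%$.

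### 3.2. Estimation and hypothesis testing

Conditions A1–A4 in Appendix A are conditions of the kind used for independent sampling from $P_N$. They define $W=\lim W_N$ and the Jacobian $\Gamma$. Let $\Sigma=(\Gamma^\top W^{-1}\Gamma)^{-1}$, and let $\mathcal V$ be the column space of $W^{-1/2}\Gamma$. In cases (i), (ii) and (iii) respectively, let $\Pi$ be the orthogonal projection onto $\mathcal V$, onto the orthogonal complement of $W^{-1/2}\Gamma\ker\Phi$ in $\mathcal V$, and onto $\mathcal V^\perp$. The mean design effect of Rao and Scott (1981) is
$$\Delta_N=k^{-1}{\rm trace}\big(\Pi W^{-1/2}\Omega_NW^{-1/2}\big).$$

**Theorem 3.2.** *Suppose that the designs are log-concave and that A1–A4 hold.*

*(a) We have $\sqrt n(\hat\theta-\theta_N)=-\Sigma\Gamma^\top W^{-1}\mathbb Gu^0+o_p(1)$. For every origin-symmetric convex set $K$,*
$$\liminf{\rm Pr}\{\sqrt n(\hat\theta-\theta_N)\in K\}\ge{\rm Pr}\{N(0,\Sigma)\in K\}.$$

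*(b) (Wilks inequality.) For every $t>0$,*
$$\limsup{\rm Pr}(T_N>t)\le{\rm Pr}(\chi^2_k>t).$$

*(c) (Wilks' theorem.) $T_N$ converges in law to $\chi^2_k$ if and only if $\Delta_N\to1$.*

**Remark 3.2.** Part (b) validates the usual GEL regions, profile intervals and overidentification tests. With-replacement sampling attains equality, so no smaller critical value works over the class. Part (c) shows that, among log-concave designs, first and second order inclusion probabilities do decide whether Wilks' theorem holds. This contrasts with the general counterexample of Chen (2026).

### 3.3. Necessity of log-concavity

Fix $\alpha\in(0,1)$ and a fixed-size design $f$ on a given finite population. For a reweighting $f_z$ and a nonconstant study variable $Z$, take $H$ copies of the population as strata and sample each independently by $f_z$. Let $\psi=Z-\theta$, let $\Theta$ be a bounded interval with the population mean in its interior, and let $T_N$ be statistic (i). Call $f$ *safe* if, for every $z$ and every $Z$,
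$$\liminf_{H\to\infty}{\rm Pr}(T_N\le\chi^2_{1,\alpha})\ge1-\alpha,$$
where $\chi^2_{1,\alpha}$ is the upper $\alpha$ quantile.

**Theorem 3.3.** *A fixed-size design is safe if and only if it is log-concave.*

**Corollary 3.1.** *Let $\mathcal B$ be a family of admissible samples of equal size that covers the population. The maximum entropy designs ${\rm Pr}(\mathcal S=s)\propto\prod_{i\in s}z_i$, $s\in\mathcal B$, are safe if and only if $\mathcal B$ is the set of bases of a matroid.*

Thus lower and upper quotas on nested domains are safe. Exact quotas on two crossed classifications need not be. A $2\times2$ table with one unit selected per row and per column already fails.

## 4. Illustrative Examples

**Example 1 (Lorenz curves and quantile shares).** For the Lorenz ordinate at $\tau\in(0,1)$, the nuisance parameter is the $\tau$-quantile. The augmented function of Zhao and Wu (2023) can be written as
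$$\psi(Z,\theta,\varphi)=\tau\varphi-(\varphi-Z)_+-\theta Z.$$
Take $\Theta=[-1,2]$. Assume that the weights $n/(N\pi_i)$ are bounded, the $Z_i\ge0$ have uniformly integrable squares, and $W_N$ has a positive limit. Assume also that the population distribution function $F_N$ converges to a law with positive mean $\mu$ and a unique $\tau$-quantile.

Let $\hat\varphi$ be the $\tau$-quantile of the weighted empirical distribution function $\hat F$. Lemma B4 gives $\|\hat F-F_N\|_\infty=O_p(n^{-1/2})$, so $\hat\varphi-\varphi_N=o_p(1)$. Integrating $F_N-\tau$ between $\varphi_N$ and $\hat\varphi$ gives
$$0\le U_N(\theta,\varphi_N)-U_N(\theta,\hat\varphi)\le|\hat\varphi-\varphi_N|\,\|\hat F-F_N\|_\infty=o_p(n^{-1/2}).$$
Hence A1 and A2 hold, with $\Gamma=-\mu$. Conditions A3 and A4 hold because $\psi$ is Lipschitz in $(\theta,\varphi)$. No density is required, and tied incomes are allowed. Quantile shares are differences of two such ordinates.

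**Example 2 (A learned first step).** Let $\Theta$ be bounded and $W_N\to W$ positive definite. Suppose that
$$\|u_i(\theta,\varphi)-u_i(\theta',\varphi')\|\le L_i\big(\|\theta-\theta'\|+\|\varphi-\varphi'\|_\infty\big),$$
with $L^2$ and $\|u^0\|^2$ uniformly integrable under $P_N$. Let $\hat\varphi$ lie in a class whose log covering number in the sup-norm is at most $H_N\log(n/\epsilon)$, as for bounded sieves or neural networks. Suppose that $\|\hat\varphi-\varphi_N\|_\infty\le\delta_N=o(n^{-1/4})$ with probability tending to one, and that $H_N\log n=O(\sqrt n)$.

The nuisance contributes $O[\delta_N\{H_N\log(n/\delta_N)\}^{1/2}]=o(1)$ to the entropy integral, so A3 and A4 hold. Under A1 and A2, Theorem 3.2 therefore applies without cross-fitting. This is useful because cross-fitting gives independent folds only under special designs (An et al., 2026).

## 5. Survey Designs and Variance Estimation

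### 5.1. Single-stage unequal probability sampling

Every strongly Rayleigh design is log-concave (Borcea et al., 2009, Theorem 4.2; Brändén and Huh, 2020, Proposition 2.2). This covers simple random, Poisson, conditional Poisson, Sampford and determinantal sampling (Borcea et al., 2009; Brändén and Jonasson, 2012). Corollary 3.1 adds designs with nested quotas.

The class also contains balanced designs. Let $0<\pi_i<1$ have an integer sum $n$, and let $x_i$ be auxiliary vectors of any dimension. Choose $\varrho>\max_i\|x_i\|/\pi_i$, put $v_i=x_i/(\varrho\pi_i)$, and consider
$${\rm Pr}(\mathcal S=s)\propto\prod_{i\in s}b_i\prod_{\{i,j\}\subset s}(1-v_i^\top v_j),\qquad|s|=n.\tag{5.1}$$

**Proposition 5.1.** *There are $b_i>0$ for which (5.1) has inclusion probabilities $\pi_i$. The design is log-concave, and ${\rm Var}(\sum_{i\in\mathcal S}x_i/\pi_i)\preceq\varrho^2I$.*

The imbalance is thus of the order of a single weighted observation. Harshaw et al. (2024) obtain a bound of this kind for experiments by a different construction.

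### 5.2. Stratified and cluster sampling

Independent strata multiply generating polynomials, which preserves log-concavity. Now suppose that each selected cluster $i$ is subsampled independently, by any method, with outcome $t$ having probability $q_{it}$. Treat the pairs $(i,t)$ as units. This replaces $z_i$ by $\sum_tq_{it}z_{it}$, which also preserves log-concavity. Let $u_{it}$ be $n/(N\pi_i)$ times the unbiased estimate of the cluster total of $\psi$, where $n$ is the expected number of sampled clusters and $N$ is the number of elements. Then $P_Nu=U_N$, and Theorem 3.2 applies to GEL computed at the cluster level.

Suppose that stratum $h$ is sampled by a log-concave design of fixed size $n_h\ge2$. Let $\hat u_i=u_i(\hat\theta,\hat\varphi)$, with sample mean $\bar u_h$ in stratum $h$. The standard variance estimator is
$$\hat V=\frac1n\sum_h\frac{n_h}{n_h-1}\sum_{i\in\mathcal S_h}(\hat u_i-\bar u_h)^{\otimes2}.$$
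Let $u^\circ_i$ be $u_i^0$ minus its $\pi$-weighted stratum mean.

**Proposition 5.2.** *Suppose that A1–A4 hold and that $P_N(u^\circ)^{\otimes2}$ converges to a positive definite $W^\circ$. Let $\hat J$ be consistent for $J=\Sigma\Gamma^\top W^{-1}$, and let $L$ be a $k\times p$ matrix of rank $k$. Then Theorem 3.2(b) holds for the Wald statistic*
$$n(\hat\theta-\theta_N)^\top L^\top\big(L\hat J\hat V\hat J^\top L^\top\big)^{-1}L(\hat\theta-\theta_N).$$

### 5.3. Rejective sampling

Following Fuller (2009), draw from a log-concave design until $Y_N=\sum_i(I_i-\pi_i)x_i$ falls in a fixed convex set $C$. The set need not be symmetric, so bands on crossed quotas are included. Let $\pi_i^*>0$ be the resulting inclusion probabilities. Define $u_i$ with $\pi_i^*$ in place of $\pi_i$. Keep $n$, $P_N$ and the census mean $U_N$ as before.

**Proposition 5.3.** *Suppose that A1–A4 hold and that $\liminf{\rm Pr}(Y_N\in C)>0$. Suppose also that the $x_i$ have fixed dimension, $\sum_i\pi_i\|x_i\|^2$ is bounded, $\sum_i\pi_i\|x_i\|^2\min(1,\|x_i\|)\to0$, and ${\rm Var}(Y_N)$ has a nonsingular limit. Then Theorem 3.2(b) holds under the rejective design.*

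## 6. Discussion

For log-concave designs, with-replacement chi-square inference is valid whether or not a central limit theorem holds. No larger class of fixed-size designs that is closed under reweighting and stratified replication has this property.

The results have limits. The regions can be conservative, since they use no finite population correction. One-sided intervals are not covered, and we give no rate for $\omega_d$. We make no claim for systematic sampling or the cube method, or for first steps of unrestricted complexity.

## Appendix A. Regularity Conditions

**A1.** We have $n\to\infty$, and $\theta_N$ converges to an interior point of $\Theta$. There are nonrandom sets $\Psi_N\ni\varphi_N$ with ${\rm Pr}(\hat\varphi\in\Psi_N)\to1$.

**A2.** (i) For every $\epsilon>0$, $\liminf_N\inf\{\|U_N(\theta,\varphi)\|:\|\theta-\theta_N\|\ge\epsilon,\ \varphi\in\Psi_N\}>0$. (ii) There is a matrix $\Gamma$ of rank $p$ such that, for every $\delta_N\to0$,
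$$\sup_{\|\theta-\theta_N\|\le\delta_N,\ \varphi\in\Psi_N}\frac{\|U_N(\theta,\varphi)-\Gamma(\theta-\theta_N)\|}{n^{-1/2}+\|\theta-\theta_N\|}\to0.$$

**A3.** The envelope $M_i=\sup_{\Theta\times\Psi_N}\|u_i\|$ satisfies $\lim_{c\to\infty}\limsup_NP_N\{M^2I(M>c)\}=0$. The matrix $W_N$ converges to a positive definite $W$. For every $\delta_N\to0$, the local envelope
$$D_i=\sup\{\|u_i(\theta,\varphi)-u_i^0\|:\|\theta-\theta_N\|\le\delta_N,\ \varphi\in\Psi_N\}$$
satisfies $P_ND^2\to0$.

**A4.** Let $\mathcal N_N(\epsilon)$ be the number of $L_2(P_N)$ brackets of size $\epsilon$ needed to cover the coordinates of $\{u(\theta,\varphi):\theta\in\Theta,\ \varphi\in\Psi_N\}$. Then
$$\lim_{\delta\to0}\limsup_N\int_0^\delta\{\log\mathcal N_N(\epsilon)\}^{1/2}d\epsilon=0.$$

Neyman orthogonality enters through A2(ii).

## Appendix B. Technical Details and Proofs

A set $\mathcal J\subset\mathbb N^m$ is *M-convex* if, whenever $\alpha,\beta\in\mathcal J$ and $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ such that moving one unit of $\alpha$ from coordinate $i$ to coordinate $j$ gives a point of $\mathcal J$. The integer points of a box with a given coordinate sum form an M-convex set. We use the following results of Brändén and Huh (2020).

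- **(F1)** A homogeneous polynomial of degree $m\ge2$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and the Hessian of every derivative of order $m-2$ has at most one positive eigenvalue (Theorem 2.25).
- **(F2)** Such a polynomial is Lorentzian if and only if it and all its partial derivatives are log-concave on the positive orthant or identically zero (Theorem 2.30).
- **(F3)** The Lorentzian property is preserved by products, nonnegative linear substitutions, nonnegative directional derivatives and polarization (Corollary 2.32, Theorem 2.10, Corollary 2.11, Proposition 3.1).
- **(F4)** The polynomial $\sum_{s\in\mathcal B}\prod_{i\in s}z_i$ is Lorentzian if and only if $\mathcal B$ is the set of bases of a matroid (Theorem 3.10).

For a multiaffine $f$, we have $\partial_if=\lim_{z_i\to\infty}f/z_i$, which inherits log-concavity in the other variables. By (F2), a fixed-size log-concave design therefore has a Lorentzian generating polynomial.

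We also use two results on log-concave functions. Their marginals are log-concave (Prékopa, 1973). If convex sets $K_1,K_2\subset\mathbb R^m$ have Gaussian barycentre zero, then
$$\gamma_m(K_1\cap K_2)\ge\gamma_m(K_1)\gamma_m(K_2)\tag{B.1}$$
(Nakamura and Tsuji, 2025, Theorem 1.1).

Finally, truncation and (2.2) give a law of large numbers. If $\sum_i\pi_i|c_i|$ is bounded and $\sum_i\pi_i|c_i|I(|c_i|>\epsilon)\to0$ for all $\epsilon>0$, then
$$\sum_i(I_i-\pi_i)c_i=o_p(1).\tag{B.2}$$

**Lemma B1.** *Let $\|v_j\|<1$, $b_j>0$ and $\kappa_j\in\mathbb N$ for finitely many $j$. Put*
$$c(\alpha)=\prod_jb_j^{\alpha_j}(1-\|v_j\|^2)^{\alpha_j(\alpha_j-1)/2}\prod_{j<l}(1-v_j^\top v_l)^{\alpha_j\alpha_l}.$$
*Then $q(x)=\sum_{\alpha\le\kappa,\,|\alpha|=m}c(\alpha)x^\alpha/\alpha!$ is Lorentzian for every $m$.*

*Proof.* The support is M-convex. Let $|\alpha|=m-2$, and let $\beta_j$ be the factor by which $c(\alpha)$ changes when $\alpha_j$ increases by one. On the indices with $\alpha_j<\kappa_j$, the Hessian of $\partial^\alpha q$ has entries $c(\alpha)\beta_j\beta_l(1-v_j^\top v_l)$, except that some diagonal entries are replaced by zero. Its other entries vanish. It is thus a rank-one matrix minus a positive semidefinite matrix, and (F1) applies. ∎

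**Lemma B2.** *Let $f$ be the generating polynomial of a fixed-size log-concave design. For $\|v_i\|<1$ and $b_i>0$, put $w(A)=\prod_{i\in A}b_i\prod_{\{i,j\}\subset A}(1-v_i^\top v_j)$. Then*
$$G(z)=E\sum_{A\subset\mathcal S}w(A)\prod_{i\in\mathcal S\setminus A}z_i=\sum_Aw(A)\,\partial^Af(z)$$
*is log-concave on $(0,\infty)^N$.*

*Proof.* The function $\log w(A)$ is quadratic in the indicator vector of $A$. Passing to the complement $A^c$ changes only its constant and linear terms. Apply Lemma B1, with the vector $0$ attached to an extra variable $t$. It shows that
$$q_m(x,t)=\sum_Aw(A)\,x^{A^c}\,\frac{t^{m+|A|}}{(m+|A|)!}$$
is Lorentzian for every $m$. Apply $\prod_i(\partial_{z_i}+\partial_{x_i})$ to $f(z)q_m(x,t)$ and set $x=0$. By (F3), the result
$$\sum_Aw(A)\,\partial^Af(z)\,\frac{t^{m+|A|}}{(m+|A|)!}$$
is Lorentzian, and hence log-concave. Set $t=m$, multiply by $m!/m^m$ and let $m\to\infty$. The limit is $G$. ∎

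**Lemma B3.** *If $\nu\in\mathcal C_d$ and $K$ is closed, convex and origin-symmetric, then $\nu(K)\ge\gamma_d(K)$.*

*Proof.* Since $K$ is closed, the inequality passes to weak limits. So let $\nu=h\,d\gamma_d$ be centred, with $h=e^{-g}$ and $g$ convex. Contracting $\nu$ by a factor slightly less than one multiplies the rescaled $h$ by a Gaussian function. We may therefore assume that $h$ is Lebesgue integrable.

Consider the convex sets
$$A_m=\big\{(x,y)\in\mathbb R^d\times\mathbb R^m:\ g(x)<m,\ \|y\|_\infty\le\epsilon_m(1-g(x)/m)\big\}.$$
Let $s_m(x)$ be the $\gamma_m$-measure of the section at $x$, divided by $(2\epsilon_m/\sqrt{2\pi})^m$. Then $s_m\le(1-g/m)_+^m\le h$, and $s_m\to h$ in $L_1(dx)$ if $\epsilon_m\to0$ fast enough.

Let $b_m$ maximize $b\mapsto\int s_m(x-b)\,d\gamma_d(x)$. The first-order condition and symmetry in $y$ show that $A_m+(b_m,0)$ has Gaussian barycentre zero. Apply (B.1) to this set and $K\times\mathbb R^m$:
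$$\int_Ks_m(x-b_m)\,d\gamma_d\ge\gamma_d(K)\int s_m(x-b_m)\,d\gamma_d.$$

The maximized functions converge uniformly to $b\mapsto\int h(x-b)\,d\gamma_d$. This limit is log-concave and real analytic, vanishes at infinity, and has zero gradient at $0$. Its unique maximizer is therefore $0$. Hence $b_m\to0$, and letting $m\to\infty$ proves the lemma. ∎

**Lemma B4.** *Let the design be log-concave. Let $\mathcal D$ be a class of real functions with bracketing numbers $\mathcal N(\epsilon)$ in $L_2(P_N)$, and with an envelope of $L_2(P_N)$ norm at most $\sigma$. Then, for an absolute constant $c$,*
$$E\sup_{h\in\mathcal D}|\mathbb Gh|\le c\int_0^\sigma\{1+\log\mathcal N(\epsilon)\}^{1/2}d\epsilon.$$

*Proof.* We follow the chaining argument in van der Vaart (1998, Lemma 19.34). Suppose that $|h|\le b$ and $P_Nh^2\le s^2$. By (2.2), $Ee^{\lambda\mathbb Gh}\le e^{\lambda^2s^2}$ for $|\lambda|\le\sqrt n/b$. For at most $e^L/2$ such functions, it follows that
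$$E\max|\mathbb Gh|\le2s\sqrt L+bL/\sqrt n.\tag{B.3}$$

Put $\epsilon_j=2^{1-j}\sigma$ and $L_j=\log2+\sum_{1\le l\le j}\log\mathcal N(\epsilon_l)$. Intersecting brackets gives nested partitions of $\mathcal D$, with one cell at level $0$ and at most $e^{L_j}/2$ cells at level $j$. For $h\in\mathcal D$, let $h_j$ be a fixed representative of its level-$j$ cell and let $d_j$ be the pointwise diameter of that cell. Then $P_Nd_j^2\le\epsilon_j^2$.

Put $b_j=\epsilon_j(n/L_{j+1})^{1/2}$. At each unit, let $\kappa$ be the first $j$ with $d_j>b_j$. For every $m$,
$$h=h_0+\sum_{j=1}^m(h_j-h_{j-1})I(\kappa\ge j)+\sum_{j=0}^m(h-h_j)I(\kappa=j)+(h-h_m)I(\kappa>m).$$
The term $h_0$ contributes at most $\sigma$, by (2.2). The last term is bounded by $b_m\to0$. By (B.3), the $j$th term of the first sum contributes at most $3\epsilon_{j-1}\sqrt{L_j}$.

For the second sum,
$$|\mathbb G\{(h-h_j)I(\kappa=j)\}|\le\mathbb G\{d_jI(\kappa=j)\}+2\sqrt n\,\epsilon_j^2/b_j.$$
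For $j\ge1$ we have $d_jI(\kappa=j)\le b_{j-1}$, so (B.3) applies again. For $j=0$ there is a single function, and (2.2) applies. The total is at most a constant times $\sum_j\epsilon_j\sqrt{L_{j+1}}$, which is bounded by a constant times the stated integral. ∎

**Proof of Theorem 3.1(b).** Giving the discarded units $a_i=0$, we may assume that the size is fixed. Replace $a_i$ by $0$ whenever $\|a_i\|>\delta=\sqrt\Lambda$. By (2.2), this changes $X$ by a vector with second moment at most $\sqrt\Lambda$. We now have $\max_i\|a_i\|\le\delta\to0$ and $\sum_i\pi_ia_i^{\otimes2}\to I_d$.

By (2.2), all exponential moments of $X$ are bounded, and $V=\sum_{i\in\mathcal S}a_i^{\otimes2}\to I_d$ in probability. Pass to a subsequence along which $X$ converges in law to some $\xi$. Then $E\xi=0$ and second moments converge.

*The kernel.* Fix $\tau>0$. Put $v_i=a_i/\tau$, $\epsilon=\sqrt\delta$ and $\mu=\sum_i\pi_ia_i$. Define the Hilbert space vectors $\chi_i=(v_i^{\otimes l}/\sqrt l)_{l\ge2}$, where the powers are tensor powers. For large $N$,
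$$v_i^\top v_j+\langle\chi_i,\chi_j\rangle=-\log(1-v_i^\top v_j),\qquad\|\chi_i\|\le\|v_i\|^2.$$
Define
$$w(A)=\exp\Big\{-\frac1{2\tau^2}\Big\|\sum_{i\in A}a_i-\frac{\mu}{1+\epsilon}\Big\|^2-\frac12\Big\|\sum_{i\in A}\chi_i-\sum_{i=1}^N\pi_i\chi_i\Big\|^2\Big\}.$$
Expanding the squares shows that $w$ has the form required in Lemma B2, up to a constant factor.

For $\lambda$ in a fixed ball, define $z_i$ by $1+z_i=(1+\epsilon)(1+\lambda^\top a_i)$. The $z_i$ are affine in $\lambda$, and positive for large $N$. Given $\mathcal S$, let $A$ retain each $i\in\mathcal S$ independently with probability $1/(1+z_i)$. Then $G(z)=E\{w(A)\prod_{i\in\mathcal S}(1+z_i)\}$. Dividing by $(1+\epsilon)^{|\mathcal S|}e^{\lambda^\top\mu}$, we conclude from Lemma B2 that
$$G_N(\lambda)=E\Big\{w(A)\,e^{-\lambda^\top\mu}\prod_{i\in\mathcal S}(1+\lambda^\top a_i)\Big\}$$
is log-concave on the ball.

*The limit.* Fix $\lambda$. Each unit is dropped from $A$ with probability $O(\epsilon)$. Given $\mathcal S$, the vector $\sum_{i\in A}a_i-\mu/(1+\epsilon)$ has variance $O(\epsilon\,{\rm trace}V)$ and mean
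$$(1+\epsilon)^{-1}\{X-V\lambda+O(\delta\,{\rm trace}V)\}.$$
It therefore equals $X-\lambda+o_p(1)$.

Next, $E\|\sum_{i\in\mathcal S\setminus A}\chi_i\|\le O(\epsilon)\sum_i\pi_i\|v_i\|^2\to0$. Applying (2.2) coordinatewise gives
$$E\Big\|\sum_i(I_i-\pi_i)\chi_i\Big\|^2\le\sum_i\pi_i\|v_i\|^4\to0.$$
Hence $w(A)=\exp\{-\|X-\lambda\|^2/(2\tau^2)\}+o_p(1)$.

The other factor in $G_N$ equals $\exp\{\lambda^\top X-\|\lambda\|^2/2+o_p(1)\}$. The whole integrand is at most $e^{\lambda^\top X}$, so it is uniformly integrable. Thus $G_N(\lambda)$ converges to
$$E\exp\Big\{\lambda^\top\xi-\frac{\|\lambda\|^2}2-\frac{\|\xi-\lambda\|^2}{2\tau^2}\Big\}=e^{(1+\tau^2)\|\lambda\|^2/2}\,E\exp\Big\{-\frac{\|\xi-(1+\tau^2)\lambda\|^2}{2\tau^2}\Big\}.$$
This function is log-concave on $\mathbb R^d$, being a pointwise limit of log-concave functions.

Let $\zeta\sim\gamma_d$ be independent of $\xi$. Up to a constant, the right side is the density of $\xi+\tau\zeta$ at $(1+\tau^2)\lambda$, divided by the $N(0,(1+\tau^2)I_d)$ density at the same point. So $(\xi+\tau\zeta)/\sqrt{1+\tau^2}$ is centred and has a log-concave density with respect to $\gamma_d$. Letting $\tau\to0$ shows that the law of $\xi$ lies in $\mathcal C_d$. ∎

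**Proof of Theorem 3.1(a).** Suppose not. Then there are $c>0$, a sequence with $\Lambda\to0$, and symmetric convex sets $K_N$ with ${\rm Pr}(X\in K_N)\le\gamma_d(K_N)-c$. By (b) and Skorokhod's representation, we may assume that $X\to\xi$ almost surely, with the law of $\xi$ in $\mathcal C_d$.

A symmetric convex set of inradius $s$ lies in a slab of half-width $s$, so its Gaussian measure is at most $s$. Hence $K_N$ contains the open ball of radius $c$. For $0<\eta<1$, convexity and Lemma B3 give
$${\rm Pr}(X\in K_N)\ge{\rm Pr}\{\xi\in(1-\eta)\bar K_N\}-{\rm Pr}(\|X-\xi\|\ge\eta c)\ge(1-\eta)^d\gamma_d(K_N)-o(1).$$
For small $\eta$ this is a contradiction. ∎

**Proof of Theorem 3.1(c).** Let $e_0,\dots,e_d$ be the vertices of a regular simplex, with $\sum_je_j=0$ and $\sum_je_j^{\otimes2}=(d+1)I_d$. Let $g$ be smooth and strongly convex, with bounded second and third derivatives. Put $y(\alpha)=n^{-1/2}\sum_j\alpha_je_j$ and
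$$q(x)=\sum_{|\alpha|=n}e^{-g(y(\alpha))}x^\alpha/\alpha!.$$
Let $|\alpha|=n-2$. After a positive rescaling of rows and columns, the Hessian of $\partial^\alpha q$ has entries
$$1-n^{-1}e_j^\top\nabla^2g(y(\alpha))e_l+O(n^{-3/2}),$$
uniformly in $\alpha$. For large $n$ this matrix is negative definite on $\{x:\sum_jx_j=0\}$. By (F1), $q$ is Lorentzian.

Take $d+1$ domains of $n$ units each. Draw $\alpha$ with probability proportional to its coefficient in $q$, and then take a simple random sample of size $\alpha_j$ in domain $j$. The generating polynomial is proportional to the polarization of $q$, so the design is log-concave.

Set $a_i=e_j/\sqrt n$ in domain $j$. The law of $\alpha$ is multinomial, reweighted by the bounded continuous function $e^{-g(y)}$. So $y(\alpha)$ converges, with all moments, to the law proportional to $e^{-g}d\gamma_d$, and $\sum_i\pi_ia_i^{\otimes2}\to I_d$. After an asymptotically negligible standardization, the centred version of this law is therefore a limit law of $X$.

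For a general log-concave $h$, let $g_m$ be a mollified Moreau envelope of $-\log h$ plus $\|x\|^2/m$. These functions are of the type just treated. They can be chosen to converge to $-\log h$ almost everywhere and to have a common affine lower bound. By dominated convergence, the corresponding laws and their means converge. The set of limit laws is weakly closed by a diagonal argument, so it contains $\mathcal C_d$. ∎

**Proof of Theorem 3.2.** We work on the event $\hat\varphi\in\Psi_N$. Write $\hat U(\theta)=\hat Pu(\theta,\hat\varphi)$, $\hat W(\theta)=\hat Pu(\theta,\hat\varphi)^{\otimes2}$ and $X_N=\mathbb Gu^0$.

*Step 1: uniform bounds.* By A3, Markov's inequality and the union bound,
$$\hat PM^2=O_p(1),\qquad\hat PD^2=o_p(1),\qquad\max_{i\in\mathcal S}M_i=o_p(\sqrt n).$$
Apply Lemma B4 and A4 with the envelopes $M$ and $D$. This gives $\sup_{\Theta\times\Psi_N}\|\mathbb Gu\|=O_p(1)$. It also gives $\mathbb G(u-u^0)=o_p(1)$ uniformly over $\|\theta-\theta_N\|\le\delta_N$ and $\varphi\in\Psi_N$. With A2(ii) and (B.2) we obtain, uniformly for bounded $s$,
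$$\sqrt n\,\hat U(\theta_N+s/\sqrt n)=X_N+\Gamma s+o_p(1),\qquad\hat W(\theta_N+s/\sqrt n)=W+o_p(1).$$

*Step 2: quadratic approximation.* A Taylor expansion of $\rho$ gives, uniformly for $\theta\in\Theta$ and bounded $t$,
$$2\sum_{i\in\mathcal S}\{\rho(t^\top u_i/\sqrt n)-\rho(0)\}=-2\sqrt n\,t^\top\hat U(\theta)-t^\top\hat W(\theta)t+o_p(1).\tag{B.4}$$
The left side is concave in $t$. Near $\theta_N$, the quadratic on the right is strictly concave with an $O_p(1)$ maximizer. Hence, uniformly for bounded $s$,
$$\ell(\theta_N+s/\sqrt n)=\|W^{-1/2}(X_N+\Gamma s)\|^2+o_p(1).\tag{B.5}$$

*Step 3: localization.* Let $\tilde\theta$ satisfy $\ell(\tilde\theta)\le\ell(\theta_N)+o_p(1)$, so that $\ell(\tilde\theta)=O_p(1)$. Taking $t=-\hat U(\tilde\theta)/\|\hat U(\tilde\theta)\|$ in (B.4) gives $\sqrt n\,\hat U(\tilde\theta)=O_p(1)$. By Step 1, $\sqrt n\,U_N(\tilde\theta,\hat\varphi)=O_p(1)$. Then A2(i) gives consistency, and A2(ii) gives $\sqrt n(\tilde\theta-\theta_N)=O_p(1)$. This applies both to $\hat\theta$ and to an approximate minimizer subject to $R(\theta)=0$.

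*Step 4: conclusion.* Minimizing (B.5) gives the expansion in (a). By the implicit function theorem, the sets $\{s:R(\theta_N+s/\sqrt n)=0\}$ converge to $\ker\Phi$ on bounded sets. In all three cases, therefore,
$$T_N=\|\Pi W^{-1/2}X_N\|^2+o_p(1).$$

Apply Theorem 3.1 with $a_i=W_N^{-1/2}u_i^0/\sqrt n$. Here $\Lambda\to0$ by A3. Part (a) of that theorem, with a slight shrinking of the convex set to absorb the $o_p(1)$ terms, gives the inequalities in (a) and (b).

For (c), pass to a subsequence along which $W^{-1/2}X_N\to\xi$, as in Theorem 3.1(b). Then $T_N$ converges in law to $\|\Pi\xi\|^2$. This variable is stochastically dominated by $\chi^2_k$ and has mean $k\lim\Delta_N$. Two stochastically ordered laws with finite means coincide if and only if their means agree. ∎

**Proof of Theorem 3.3 and Corollary 3.1.** If $f$ is log-concave, so are its reweightings and their products. Conditions A1–A4 are immediate, so Theorem 3.2(b) shows that $f$ is safe.

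If $f$ is not log-concave, (2.1) gives $z$ and $c$ with
$$\sigma^2={\rm Var}_z\Big(\sum_ic_iI_i\Big)>\sum_i\pi_i(z)c_i^2=\sigma_0^2.$$
Subtract a constant from $c$ so that $\sum_i\pi_i(z)c_i=0$. This leaves $\sigma^2$ unchanged and does not increase $\sigma_0^2$. Take $Z_i=\pi_i(z)c_i$, so that $\theta_N=0$ and $u_i^0$ is a fixed multiple of $c_i$.

The strata are independent and identically distributed, and the $u_i$ are bounded. So (B.5) holds at $s=0$. Also $\ell(\hat\theta)=o_p(1)$, because the weighted sample mean solves $\hat U=0$. By the classical central limit theorem, $T_N$ converges in law to $(\sigma^2/\sigma_0^2)\chi_1^2$. Hence $f$ is not safe. The corollary follows from (F4). ∎

**Proof of Proposition 5.1.** The vector $\pi$ lies in the relative interior of the convex hull of the indicator vectors of the $n$-subsets. It is therefore the mean of a member of the exponential family (5.1), whose natural parameters are the $\log b_i$. Log-concavity is Lemma B1 with all $\kappa_i=1$.

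Now apply Lemma B1 in degree $n+2$, with two extra variables of cap $2$ carrying the vectors $0$ and $v$, where $\|v\|<1$. Set all the unit variables equal to $s$, differentiate $n$ times in $s$, and put $s=0$. By (F3), the result is a Lorentzian quadratic in two variables. With $Y=\prod_{i\in\mathcal S}(1-v^\top v_i)$, its Hessian is proportional to
$$\begin{pmatrix}1&EY\\EY&(1-\|v\|^2)EY^2\end{pmatrix}.$$
The determinant is nonpositive, so ${\rm Var}(Y)\le\|v\|^2EY^2$. Letting $v\to0$ along each direction gives ${\rm Var}(\sum_{i\in\mathcal S}v_i)\preceq I$. ∎

**Proof of Proposition 5.2.** The $n_h$ are fixed, so $\mathbb Gu^0=\mathbb Gu^\circ$. The stratum means are conditional expectations under $P_N$, so $\|u^\circ\|^2$ is uniformly integrable. By Theorem 3.2(a), and Theorem 3.1(a) applied to $u^\circ$, it suffices to show that $\hat V\succeq W^\circ-o_p(1)I$.

In any fixed direction, the square root of $\hat V$ is a seminorm of $\hat u$, bounded by $(2\hat P\|\hat u\|^2)^{1/2}$. Since $\hat PD^2=o_p(1)$, we may replace $\hat u$ by $u^0$, and then by $u^\circ$. Put $c_i=u_i^\circ/\sqrt n$ and $X_h=\sum_{i\in\mathcal S_h}c_i$. The estimator becomes
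$$\sum_h\frac{n_h}{n_h-1}\sum_{i\in\mathcal S_h}c_i^{\otimes2}-\sum_h\frac{X_h^{\otimes2}}{n_h-1}.$$
Since $EX_h=0$, (2.2) shows that its expectation is at least $P_N(u^\circ)^{\otimes2}$. The first sum equals its mean plus $o_p(1)$, by (B.2).

In the second sum, the strata with $n_h>m$ contribute $O(1/m)$ in expectation. For $n_h\le m$, the variables $Y_h=\|X_h\|^2/(n_h-1)$ are independent and satisfy
$$Y_hI(Y_h>\epsilon)\le2m\sum_{i\in\mathcal S_h}\|c_i\|^2I\{\|c_i\|^2>\epsilon/(2m)\}.$$
The total expectation of the right side tends to zero. The weak law for independent arrays therefore applies to these strata. Letting $m\to\infty$ completes the proof. ∎

**Proof of Proposition 5.3.** Write $E^*$ for expectation given $Y_N\in C$, and put $\mathbb G^*h=\mathbb Gh-E^*\mathbb Gh$. Then $\sqrt n(\hat Pu-U_N)=\mathbb G^*u$. The acceptance probability is bounded away from zero. So Lemma B4, up to a constant, and Steps 1–3 of the proof of Theorem 3.2 carry over, giving
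$$T_N=\|\Pi W^{-1/2}\mathbb G^*u^0\|^2+o_p(1).$$
By Lemma B3, it remains to show that every limit law of $W^{-1/2}\mathbb G^*u^0$ lies in $\mathcal C_r$.

Stack $a_i=W_N^{-1/2}u_i^0/\sqrt n$ and $x_i$ into a vector $c_i$. Along a subsequence, $\sum_i\pi_ic_i^{\otimes2}\to BB^\top$, where $B$ has full column rank $d$. Its row blocks $B_1$ and $B_2$ satisfy $B_1B_1^\top=I_r$. Components of $\sum_i(I_i-\pi_i)c_i$ orthogonal to the range of $B$ vanish in the limit, by (2.2). By Theorem 3.1(b), under the base design and along a further subsequence, the sum converges to $B\xi$, with the law of $\xi$ in $\mathcal C_d$.

The law of $B_2\xi$ is a weak limit of log-concave laws and has nonsingular covariance. It therefore has a density (Borell, 1974), and gives no mass to the boundary of $C$. Since second moments are bounded, $W^{-1/2}\mathbb G^*u^0$ converges to the centred conditional law of $B_1\xi$ given $B_2\xi\in C$.

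Approximate $\xi$ in law by centred vectors $\xi_m$ with log-concave densities with respect to $\gamma_d$. By Prékopa's theorem, the law of $B_1\xi_m$ given $B_2\xi_m\in C$ has a log-concave density with respect to $\gamma_r$. Centring preserves this property. These conditional laws converge, and so do their means, because $E\|\xi_m\|^2\le d$ by Lemma B3. The limit therefore lies in $\mathcal C_r$. ∎
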